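\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{General Relativistic Models of Multiple Spherical Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static General Relativistic models with arbitrarily many concentric shells of finite thickness are obtained from a single distribution function of collisionless particles. The shells surround a flat cavity, are separated by vacuum and satisfy the weak, strong and dominant energy conditions. For distribution functions that behave as $(E_0-E)^k(L-L_0)^l$ near their cut-offs, we prove that the number of shells is asymptotic to $\mathcal{C}(1+z)^{1/(k+l+3)}$ at large central redshift $z$, and we determine $\mathcal{C}$. This establishes a structure that had been observed numerically. In the same limit, the radii, masses, thicknesses and internal profiles of the inner shells are given by explicit formulae. The ratios of the radii do not depend on the distribution function, and the compactness decreases from $8/9$ towards $2/3$ along the sequence. We also show that the isotropic metric used earlier to build relativistic shells from Newtonian potential-density pairs cannot describe two shells without violating the dominant energy condition.
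\end{abstract}

\section{Introduction}
Spherical shells are among the simplest self-gravitating systems, and they serve as models in stellar dynamics and in studies of gravitational collapse. Vogt \& Letelier \cite{vl10a,vl10b} gave analytical Newtonian potential-density pairs for thick shells, including double shells. They also gave relativistic versions of single shells that satisfy the energy conditions, with stresses read off from a chosen metric. Shells made of a definite kind of matter were constructed by Rein \cite{re99} as solutions of the Einstein--Vlasov system. For polytropic distribution functions and large central redshift, Andr\'easson \cite{an07a} proved that the innermost shell is thin, is followed by vacuum, and has a compactness that tends to $8/9$. Nested shells can be obtained by adding one shell at a time, with a new choice of the distribution function for each \cite{an21,grs22}.

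Andr\'easson \& Rein \cite{an07b} found numerically that one fixed distribution function can generate several shells by itself. They gave evidence that the number of density peaks has no upper limit, and one of their examples has ten peaks and three vacuum gaps. Further matter beyond the first shell also appears in recent computations for massless particles \cite{bd26}. To our knowledge, the structure beyond the first gap has not been established analytically.

In this work, we determine that structure. We prove that every distribution function in a wide class, which contains those used in the computations of \cite{an07b} with a central hole, produces arbitrarily many shells as the central redshift grows. We give the limiting form of each inner shell and the exact asymptotic law for the total number. The double shells of \cite{vl10b} are thereby extended to General Relativity, to any number of shells and to true vacuum gaps, with matter that obeys its own equation of motion.

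In Section \ref{sec_newt}, we explain why two constructions based on Newtonian pairs do not give such models. The collisionless family is introduced in Section \ref{sec_fam}. The individual shells are described in Section \ref{sec_in}, and they are counted in Section \ref{sec_num}. Section \ref{sec_dis} contains a summary, and the longer calculations are in the Appendices. We use units with $G=c=1$.

\section{Multiple shells and Newtonian pairs} \label{sec_newt}
Let $\rho\geq0$ and $\Phi$ be a Newtonian pair, with enclosed mass $M(r)$. The relativistic models of \cite{vl10a,vl10b} have the metric
\begin{equation}
\mathrm{d}s^2=\left(\frac{1-f}{1+f}\right)^2\mathrm{d}t^2-(1+f)^4\left(\mathrm{d}r^2+r^2\mathrm{d}\Omega^2\right),\qquad f=-\frac{\Phi}{2}.
\end{equation}
Their energy density is $\epsilon=\rho/(1+f)^5$, and their radial pressure is $p_r=-f'(rf)'/[2\pi r(1+f)^5(1-f)]$. Since $f'=-M/(2r^2)$ and $(rf)'=2\pi\int_r^\infty s\rho\,\mathrm{d}s$, we have
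\begin{equation}
p_r=\frac{M(r)}{2r^3(1+f)^5(1-f)}\int_r^\infty s\rho(s)\,\mathrm{d}s .
\end{equation}
At a zero of $\rho$ with matter on both sides, $\epsilon=0$ while $p_r\neq0$. The dominant energy condition therefore fails for every multiple shell of this type. This includes the double shells of \cite{vl10b}, for all values of their parameters.

One may instead try a Newtonian distribution function that is positive exactly for $E<E_0$ and $L>L_0$, where $E$ is the energy and $L$ the squared angular momentum per unit mass. Matter is then present where $\Phi+L_0/(2r^2)<E_0$. The derivative of the left-hand side is $(rM-L_0)/r^3$, which changes sign only once, so there is at most one shell. The multiple shells found below are thus a relativistic effect.

\section{A family of collisionless shells} \label{sec_fam}
From now on $r$ is the area radius, and
\begin{equation}
\mathrm{d}s^2=e^{2\mu}\mathrm{d}t^2-\frac{\mathrm{d}r^2}{Z}-r^2\mathrm{d}\Omega^2,\qquad Z=1-\frac{2m(r)}{r}.
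\end{equation}
A particle of unit mass and radial momentum $w$ has energy $E=e^\mu\Gamma$, where $\Gamma=(1+w^2+L/r^2)^{1/2}$. Any function $F(E,L)\geq0$ solves the Vlasov equation. The energy density and the radial and tangential pressures are
\begin{equation} \label{eq_mom}
(\epsilon,p_r,p_t)=\frac{\pi}{r^2}\int_0^\infty\!\!\int_{-\infty}^{\infty}F\left(\Gamma,\frac{w^2}{\Gamma},\frac{L}{2r^2\Gamma}\right)\mathrm{d}w\,\mathrm{d}L .
\end{equation}
The pressures are non-negative and $p_r+2p_t\leq\epsilon$, so the weak, strong and dominant energy conditions hold. The field equations are
\begin{equation} \label{eq_ein}
(rZ)'=1-8\pi r^2\epsilon,\qquad Z(1+2r\mu')=1+8\pi r^2p_r ,
\end{equation}
and the angular Einstein equation is a consequence of them and of the Vlasov equation \cite{an07b}.

We take
\begin{equation} \label{eq_F}
F=\phi\left(1-\frac{E}{E_0}\right)\left(\frac{L}{L_0}-1\right)^l\quad\text{for } E<E_0,\ L>L_0,
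\end{equation}
and $F=0$ otherwise. Here $L_0>0$, $l>-1/2$, and $\phi$ is continuous and positive on $(0,1]$, with
\begin{equation}
\phi(\eta)=A\eta^k[1+O(\eta)]\quad\text{as }\eta\to0,\qquad A>0,\quad k\geq0 .
\end{equation}
Polytropes and lowered Maxwellians are included. We write
\begin{equation}
n=k+l+\tfrac32>1,\qquad \nu=n+1 .
\end{equation}
The letters $c$ and $C$ denote positive constants. These, and the constants in $O(\cdot)$, depend only on $\phi$, $l$ and $L_0$ unless stated otherwise. The notation $X\asymp Y$ means $cY\leq X\leq CY$.

As in \cite{an07a}, the support of the matter is described by one function. We set
\begin{equation}
x=\frac{r}{\sqrt{L_0}},\qquad \tau=\ln x,\qquad \xi=\ln E_0-\mu-\tfrac12\ln\left(1+x^{-2}\right).
\end{equation}
Putting $L=L_0+r^2\ell$ in (\ref{eq_mom}) and integrating first along the curves $w^2+\ell=\text{const.}$, we find
\begin{equation} \label{eq_P}
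P\equiv8\pi r^2p_r=aH(\xi),\qquad 8\pi r^2\epsilon=a\,(H'-H),\qquad a=\Lambda\frac{(1+x^2)^{l+2}}{x^2}.
\end{equation}
Here $H=0$ for $\xi\leq0$, and for $\xi>0$
\begin{gather}
H=\frac{1}{A_0}\int_1^{e^\xi}\phi(1-se^{-\xi})(s^2-1)^{l+3/2}\mathrm{d}s, \\
H'-H=\frac{2l+3}{A_0}\int_1^{e^\xi}\phi(1-se^{-\xi})\,s^2(s^2-1)^{l+1/2}\mathrm{d}s .
\end{gather}
In terms of the Beta function $B$, the constants are
\begin{equation} \label{eq_Lam}
A_0=2^{l+3/2}A\,B\left(k+1,l+\tfrac52\right),\qquad \Lambda=16\pi^2L_0A_0\,B\left(\tfrac32,l+1\right).
\end{equation}
The substitution $s\to se^\xi$ shows that $H'$ is the derivative of $H$ and is locally Lipschitz. The integrals also give $H'\geq(2l+4)H$ and, as $\xi\to0^+$,
\begin{equation} \label{eq_H}
H=\xi^\nu[1+O(\xi)],\qquad H'=\nu\xi^n[1+O(\xi)] .
\end{equation}
By a \emph{shell} we mean a maximal interval on which $\epsilon>0$, that is, $\xi>0$.

Let a dot denote $\mathrm{d}/\mathrm{d}\tau$, and define
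\begin{equation}
D=\frac{1+P}{Z},\qquad \beta=\frac{3+x^2}{1+x^2},\qquad \sigma=\frac{\dot a}{a}=-2+\frac{(2l+4)x^2}{1+x^2}.
\end{equation}
Equations (\ref{eq_ein}) become
\begin{equation} \label{eq_sys}
\dot\xi=q\equiv\frac{\beta-D}{2},\qquad \dot Z=1-Z+P-aH' .
\end{equation}
The regular solutions are labelled by the central redshift $z>0$, defined by $1+z=E_0e^{-\mu(0)}$. The value of $E_0$ only fixes the unit of time. Space-time is flat up to
\begin{equation}
x_1=\left[(1+z)^2-1\right]^{-1/2},
\end{equation}
where (\ref{eq_sys}) starts with $\xi=0$ and $Z=1$. In Appendix \ref{ap_A}, we recall why the solution exists for all $r$ and satisfies
\begin{equation} \label{eq_bounds}
\tfrac19\leq Z\leq1,\qquad 0\leq P\leq\tfrac13,\qquad 1\leq D\leq9 .
\end{equation}
We also recall there that the matter has finite radius and mass when $k<l+3/2$. The two results below do not need this restriction.

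\section{Radii, masses and thicknesses of the shells} \label{sec_in}
Let $r_j$ and $\hat r_j$ be the inner and outer radii of the $j$th shell, and put $x_j=r_j/\sqrt{L_0}$ and $\lambda_j=(x_j^2/\Lambda)^{1/\nu}$. Define the numbers
\begin{equation} \label{eq_rec}
u_1=\sqrt3,\qquad u_{j+1}=\frac{\sqrt{12u_j^2-3}-1}{2u_j}.
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Fix $j$. For all sufficiently large $z$, the solution has more than $j$ shells, and the $j$th is followed by a vacuum gap. With errors $O(\lambda_1)=O(z^{-2/\nu})$, whose constants may depend on $j$,}
\begin{equation} \label{eq_res1}
\frac{r_{j+1}}{r_j}=u_ju_{j+1},\qquad \frac{2m(r_j)}{r_j}=1-\frac{u_j^2}{3},\qquad \frac{2m(\hat r_j)}{\hat r_j}=1-\frac{1}{3u_j^2}.
\end{equation}
\emph{With errors of the same order, the thickness of the shell is}
\begin{equation} \label{eq_thick}
\frac{\hat r_j-r_j}{\lambda_jr_j}=\frac{1}{3\nu}\left(u_j+\frac1{u_j}\right)\left(u_j-\frac1{u_j}\right)^{2/\nu-1}B\left(\frac1\nu,\frac1\nu\right),
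\end{equation}
\emph{and its interior is described, in terms of $v=\sqrt{3Z}$, by}
\begin{equation} \label{eq_prof}
P=(u_j-v)\left(v-\frac1{u_j}\right),\qquad 8\pi r^2\epsilon\,\lambda_j=\nu P^{n/\nu}.
\end{equation}

\medskip
We prove this by induction. Suppose that $x_j\asymp x_1$ and that $v=u_j+O(\lambda_1)$ at $r_j$, with $u_j>1$. This is true for $j=1$. Put $\xi=\lambda_jX$ and $\tau=\ln x_j+\lambda_j\zeta$. By (\ref{eq_H}), for bounded $X$ and $\zeta$, the system (\ref{eq_sys}) differs by terms $O(\lambda_1)$ from
\begin{equation} \label{eq_layer}
\frac{\mathrm{d}X}{\mathrm{d}\zeta}=\frac12\left(3-\frac{1+X_+^\nu}{Z}\right),\qquad \frac{\mathrm{d}Z}{\mathrm{d}\zeta}=-\nu X_+^n ,
\end{equation}
where $X_+=\max(X,0)$. This system conserves $(1+X_+^\nu+3Z)/\sqrt Z$. The solution that starts at $X=0$, $v=u_j$ has $\mathrm{d}X/\mathrm{d}\zeta>0$ initially. As long as $X>0$, it satisfies
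\begin{equation}
X^\nu=(u_j-v)\left(v-\frac1{u_j}\right),\qquad \mathrm{d}\zeta=-\frac{2v\,\mathrm{d}v}{3\nu X^n}.
\end{equation}
Hence $v$ decreases to $1/u_j$ in a finite interval of $\zeta$. The length of this interval is a Beta integral, equal to the right-hand side of (\ref{eq_thick}). At its end $X=0$ and $\mathrm{d}X/\mathrm{d}\zeta=3(1-u_j^2)/2<0$.

The right-hand side of (\ref{eq_layer}) is Lipschitz, and both crossings of $X=0$ are transversal. By Gronwall's inequality, the exact solution has a shell with the same properties up to $O(\lambda_1)$. This gives (\ref{eq_thick}), (\ref{eq_prof}) and the last relation in (\ref{eq_res1}). The product of the values of $\sqrt Z$ on the two faces tends to $1/3$, which is the known junction condition for a thin shell with traceless stresses \cite{ri26}.

In the vacuum that follows, the mass is constant, so $r(3-v^2)$ is constant. Also $e^{2\mu}\propto Z$, which gives
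\begin{equation}
\xi=\ln\frac rv+\text{const.}+O(x^2)=-\ln g(v)+\text{const.}+O(x^2),\qquad g(v)=v(3-v^2).
\end{equation}
The function $g$ has its only positive critical point, a maximum, at $v=1$. As $v$ increases from $1/u_j$, the function $\xi$ therefore becomes negative and then returns transversally to zero. Up to $O(\lambda_1)$, this happens at the root $u_{j+1}>1$ of $g(u_{j+1})=g(1/u_j)$. Removing the trivial root leaves
\begin{equation}
u_{j+1}^2+\frac{u_{j+1}}{u_j}+\frac1{u_j^2}=3,
\end{equation}
which is (\ref{eq_rec}). To the same accuracy, $r/v$ is equal at the two ends of the gap, so $r_{j+1}/r_j=u_ju_{j+1}$. The induction is complete.

The first shell has limiting compactness $8/9$, in agreement with \cite{an07a}. The second one begins at $r_2/r_1=(\sqrt{33}-1)/2\approx2.37$, and its outer compactness is $(111-\sqrt{33})/128\approx0.82$.

We shall need the behaviour of (\ref{eq_rec}) for large $j$. The identity $g(1/u)-g(u)=(u-1/u)^3$ shows that $u_j$ decreases strictly to $1$. The compactness thus decreases to $2/3$. For $d_j=u_j-1$, equation (\ref{eq_rec}) gives $d_{j+1}=d_j-\frac43d_j^2+O(d_j^3)$, and therefore
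\begin{equation} \label{eq_dj}
d_j\sim\frac{3}{4j}.
\end{equation}
Moreover, $(u_ju_{j+1})^2(d_{j+1}/d_j)^3=1+O(d_j^2)$, and the product of these factors converges. It follows that
\begin{equation} \label{eq_omega}
\omega=\lim_{j\to\infty}j^{-3/2}\prod_{i=1}^{j-1}u_iu_{i+1}
\end{equation}
exists and is positive. It is a pure number, and the limiting radii behave as $r_j/r_1\sim\omega j^{3/2}$.

Result 1 also yields, for any $\phi$ and $l$, an asymptotically flat model with exactly $j$ shells. No particle can enter a region where $\xi\leq0$. As in \cite{an07a,an07b}, we may therefore discard the matter beyond the $j$th gap and continue with the Schwarzschild metric.

\section{The number of shells} \label{sec_num}
At a given redshift, the shells become thicker and the gaps narrower with increasing radius, until the shells merge. Let $\mathcal{N}(z)$ be the total number of shells of the untruncated solution, and define
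\begin{equation} \label{eq_J}
\theta=\frac{1}{2(k+l+3)}=\frac{1}{2n+3},\qquad
\mathcal{J}(h)=6\int_{-\infty}^{\infty}\left(h+\tfrac23\eta-\eta_+^\nu\right)_+^{1/2}\mathrm{d}\eta .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For every distribution function (\ref{eq_F}), $\mathcal{N}(z)$ is finite for large $z$, and}
\begin{equation} \label{eq_main}
\lim_{z\to\infty}\frac{\mathcal{N}(z)}{(1+z)^{1/(k+l+3)}}=\mathcal{C}\equiv\frac{9n\theta}{2}\left(\frac{32\Lambda}{81\omega^2}\right)^{\theta}\int_0^\infty\mathcal{J}(h)^{\theta-1}\mathrm{d}h ,
\end{equation}
\emph{where $\Lambda$ and $\omega$ are given by (\ref{eq_Lam}) and (\ref{eq_omega}).}

\medskip
The function $\mathcal{J}$ is continuously differentiable and increasing wherever it is positive. As $h\to\infty$, the region $\eta<0$ dominates and
\begin{equation} \label{eq_Jas}
\mathcal{J}\sim6h^{3/2},\qquad \mathcal{J}'\sim9h^{1/2}.
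\end{equation}
Since $\theta<1/3$, the integral in (\ref{eq_main}) converges.

The proof treats $\xi(\tau)$ as a damped oscillator, with one shell for each oscillation that reaches $\xi\leq0$. We use the classical idea of an adiabatic invariant \cite{ar89}. The potential becomes a rigid wall in the limit, so the required error estimates are proved directly.

\subsection{An energy function}
Let
\begin{equation}
K=\ln\left(1+\frac{q^2}{\beta D}\right),\qquad U(\xi,\tau)=\ln(1+aH),\qquad \gamma=\frac{2(3-x^2)}{(3+x^2)^2},
\end{equation}
and define $\mathcal{E}=K+U-\gamma\xi$. In Appendix \ref{ap_B}, we derive the exact relations
\begin{gather}
2\dot q=\dot\beta+D(D-1)-D(\beta-q)U_\xi-DU_\tau , \label{eq_qdot}\\
\dot{\mathcal{E}}=-\frac{(2-\gamma)q^2-DU_\tau}{\beta-q}-\dot\gamma\,\xi , \label{eq_Edot}
\end{gather}
where $U_\xi=aH'/(1+P)$ and $U_\tau=\sigma P/(1+P)$. From (\ref{eq_Edot}),
\begin{equation}
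\gamma\frac{\mathrm{d}}{\mathrm{d}\tau}\left(\frac{\mathcal{E}}{\gamma}\right)=-\frac{(2-\gamma)q^2-DU_\tau}{\beta-q}-\frac{\dot\gamma}{\gamma}(K+U).
\end{equation}
By (\ref{eq_bounds}), $1\leq\beta-q\leq6$ and $K\leq q^2$. When $\sigma\leq-1$ we also have $-U_\tau\geq\frac34U$. For small $x$, the first term on the right is therefore at most $-c(K+U)$, while $\dot\gamma/\gamma=O(x^2)$.

Hence there is a small $x_c>0$, independent of $z$, such that $\mathcal{E}/\gamma$ does not increase for $x\leq x_c$. In this range $\gamma$ is positive and decreasing, and we draw two conclusions:
\begin{enumerate}
\item[(i)] $\mathcal{E}$ does not increase as long as it is non-negative.
\item[(ii)] Once $\mathcal{E}$ is negative, it stays negative up to $x_c$. Since $K+U\geq0$, this forces $\xi>0$, and no gap occurs in that interval.
\end{enumerate}

\subsection{The adiabatic invariant}
For small $x$, $\xi$ and $q$, the function $\mathcal{E}$ is close to $q^2/9+V$, where
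\begin{equation}
V(\xi,\tau)=a_0\xi_+^\nu-\tfrac23\xi,\qquad a_0=\frac{\Lambda}{x^2}.
\end{equation}
The oscillator with this energy and with $\tau$ frozen in $V$ has action and period
\begin{equation} \label{eq_IT}
I=6\int(\mathcal{E}-V)_+^{1/2}\mathrm{d}\xi=a_0^{-3/(2n)}\mathcal{J}(h),\qquad T=\tfrac29a_0^{-1/(2n)}\mathcal{J}'(h),
\end{equation}
where $h=a_0^{1/n}\mathcal{E}$. We evaluate $I$, $T$ and $h$ along the exact solution. If $\mathcal{E}\geq0$, then (\ref{eq_Jas}) gives
\begin{equation} \label{eq_delta}
I\asymp\delta^3,\qquad T\asymp\delta,\qquad\text{where}\quad \delta^2=\mathcal{E}+a_0^{-1/n}.
\end{equation}
The following estimate for one oscillation is proved in Appendix \ref{ap_C}.

\medskip\noindent\textbf{Lemma.} \emph{There is a $\delta_0>0$ with the following property. Suppose that at $\tau=t$ we have $q=0$, $\xi\leq0$, $x\leq x_c$ and $\delta\leq\delta_0$. Then the next two zeros of $q$ are a positive maximum of $\xi$ and a minimum at some $t'$, where still $x<x_c$. With $\delta=\delta(t)$:}
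\begin{enumerate}
\item[(a)] \emph{$t'-t=T(\tau)[1+O(\delta^{1/3})]$ for every $\tau\in[t,t']$.}
\item[(b)] \emph{$\ln(x^2I)$ varies by $O(\delta)$ on $[t,t']$, and its values at $t$ and $t'$ differ by $O(\delta^{4/3})$.}
\item[(c)] \emph{If $\xi(t')>0$, then $\mathcal{E}(t')<0$ and $h(t')=O(\delta)$.}
\end{enumerate}

\medskip
Fix a large integer $J$. In the rest of this section, $o(1)$ is a quantity that can be made arbitrarily small by taking first $J$ and then $z$ large. Let $t_J$ be a point where $\xi$ attains its minimum in the gap after the $J$th shell.

By Result 1, the value of $\mathcal{E}$ at $r_j$ tends to $\ln[(u_j+1/u_j)^2/4]$ as $z\to\infty$, and this limit is asymptotic to $d_j^2$ for large $j$. By (i), $\mathcal{E}(t_J)$ lies between the values at $r_{J+1}$ and $r_J$. Equations (\ref{eq_dj}) and (\ref{eq_omega}) then give, at $t_J$,
\begin{equation}
\mathcal{E}=\left(\frac{3}{4J}\right)^2[1+o(1)],\qquad x=\omega J^{3/2}x_1[1+o(1)] .
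\end{equation}
There $h\to\infty$ as $z\to\infty$, so $I=6\mathcal{E}^{3/2}[1+o(1)]$. Thus $\delta(t_J)=o(1)$ and
\begin{equation} \label{eq_inv}
x^2I=\tfrac{81}{32}\,\omega^2x_1^2\,[1+o(1)]
\end{equation}
at $t_J$.

We now apply the Lemma repeatedly. This gives successive minima $t_j$, and we write $\delta_j=\delta(t_j)$ as long as $\xi(t_j)\leq0$. By (a), (b) and (\ref{eq_delta}), the change of $\ln(x^2I)$ from $t_j$ to $t_{j+1}$ is at most $C\delta_j^{1/3}(t_{j+1}-t_j)$ in absolute value. If $\delta_0$ is small, this is less than $t_{j+1}-t_j$. Since $x^2=e^{2\tau}$, we obtain $I(t_j)\leq I(t_J)e^{-(t_j-t_J)}$, and hence
\begin{equation} \label{eq_decay}
\delta_j\leq C\delta_J\,e^{-(t_j-t_J)/3}.
\end{equation}
The hypothesis $\delta_j\leq\delta_0$ is therefore preserved.

On the other hand, $\delta_j\geq a_0(t_J)^{-1/(2n)}$ and $t_{j+1}-t_j\geq c\delta_j$. The process must stop, so there is a first index $N$ with $\xi(t_N)>0$. The point $t_N$ lies in the $N$th shell. By (\ref{eq_decay}), the accumulated change of $\ln(x^2I)$ is at most
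\begin{equation}
C\sum_{j=J}^{N-1}\delta_j^{1/3}(t_{j+1}-t_j)\leq C\delta_J^{1/3}\int_0^\infty e^{-s/9}\mathrm{d}s=o(1).
\end{equation}
Consequently (\ref{eq_inv}) holds uniformly on the whole interval $[t_J,t_N]$.

\subsection{Counting the oscillations}
Put
\begin{equation}
\kappa=\frac{81\omega^2x_1^2}{32\Lambda},\qquad s(\tau)=\kappa\,a_0^{1/(2n\theta)} .
\end{equation}
Then $\mathrm{d}\tau=-n\theta\,\mathrm{d}s/s$ and $a_0^{1/(2n)}=(s/\kappa)^\theta$. By (\ref{eq_IT}), equation (\ref{eq_inv}) says that $\mathcal{J}(h)=s[1+o(1)]$. In particular, $s(t_J)\to\infty$ as $z\to\infty$, and $s(t_N)=\mathcal{J}(0)[1+o(1)]$ by (c).

By (\ref{eq_Jas}), $\ln\mathcal{J}'(\mathcal{J}^{-1}(s))$ is a uniformly continuous function of $\ln s$ for $s\geq\mathcal{J}(0)/2$. We may thus replace $h$ by $\mathcal{J}^{-1}(s)$ in $T$, with a relative error $o(1)$. By (a), each oscillation contributes $1+o(1)$ to $\int\mathrm{d}\tau/T$. Therefore
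\begin{align}
N-J&=[1+o(1)]\int_{t_J}^{t_N}\frac{\mathrm{d}\tau}{T}
=[1+o(1)]\,\frac{9n\theta}{2\kappa^\theta}\int_{s(t_N)}^{s(t_J)}\frac{s^{\theta-1}\,\mathrm{d}s}{\mathcal{J}'(\mathcal{J}^{-1}(s))}\notag\\
&=[1+o(1)]\,\frac{9n\theta}{2\kappa^\theta}\int_0^\infty\mathcal{J}(h)^{\theta-1}\mathrm{d}h
=[1+o(1)]\,\mathcal{C}\,x_1^{-2\theta}.
\end{align}

By (c) and (ii), there is no gap between $t_N$ and $x=x_c$. In Appendix \ref{ap_D}, we show that the number of shells that begin at $x\geq x_c$ is bounded independently of $z$. Hence $\mathcal{N}=N+O(1)$. Finally, $x_1^{-2\theta}\sim(1+z)^{1/(k+l+3)}$. Letting $z\to\infty$ and then $J\to\infty$ proves (\ref{eq_main}).

\section{Discussion} \label{sec_dis}
We have shown that a single distribution function with cut-offs in energy and angular momentum gives relativistic models with arbitrarily many shells of finite thickness. The shells are separated by vacuum and satisfy the energy conditions. Neither of the constructions in Section \ref{sec_newt} can do this. Each shell contains a maximum of the density, so for $L_0>0$ our results also prove that the number of peaks is unbounded, as suggested by \cite{an07b}.

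The number of shells grows as a small power of the redshift. The exponent is $1/3$ when $F$ is constant on its support, and $1/4$ for a lowered Maxwellian with $l=0$. Both the exponent and the constant $\mathcal{C}$ depend on $\phi$ only through its leading behaviour at the cut-off. The limiting ratios of the radii and masses of the inner shells do not depend on $F$ at all. The matter in these shells is strongly anisotropic, since $p_r/\epsilon=O(\lambda_j)$ by (\ref{eq_P}) and (\ref{eq_H}).

The models are exact solutions for every $z$. Unlike the pairs of \cite{vl10b}, however, they are given by explicit formulae only in the limit of large $z$. The maximum of $\xi$ in a shell is a minimum of the effective potential $e^\mu(1+L_0/r^2)^{1/2}$. Each shell thus contains a radially stable circular orbit, and its particles never leave it. This concerns individual orbits only, and we make no claim about stability under collective perturbations.

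\appendix
\section{Bounds and finite radius} \label{ap_A}
The bounds (\ref{eq_bounds}) are a case of the inequality of Andr\'easson \cite{an08}, in the form used by Karageorgis \& Stalker \cite{ks08}. Since $H'\geq(2l+4)H$,
\begin{equation}
\dot P=\sigma P+aH'q\leq-2P+\tfrac12(3-D)\,aH' .
\end{equation}
For $Y=\sqrt Z(3+D)=(1+P+3Z)/\sqrt Z$, equation (\ref{eq_sys}) and $P=ZD-1$ give
\begin{equation}
\sqrt Z\,\dot Y=\dot P+\tfrac12(3-D)\dot Z\leq2-\tfrac12Z(D^2+3)\leq2-\tfrac18Y^2 .
\end{equation}
Initially $Y=4$, so $Y\leq4$ throughout. This means $1+P\leq4\sqrt Z-3Z$, which implies (\ref{eq_bounds}). In particular $q$ is bounded, and the solution exists for all $r$.

The finiteness of the radius follows from the argument of Ramming \& Rein \cite{rr13}. The function $y=\ln E_0-\mu$ satisfies $y'\leq-m/r^2$. Suppose that it is positive everywhere. Then $y\geq m/r\geq c/r$ for large $r$, where the constants may now depend on $z$. Hence $\xi\geq y/2$ for large $r$.

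Integrating (\ref{eq_P}) over $[r/2,r]$ gives $m\geq c\,r^{2l+3}y^n$, so that $y^{n-1}\leq Cr^{-2l-2}$. This is compatible with $y\geq c/r$ only if $n-1\geq2l+2$, that is, $k\geq l+3/2$. For $k<l+3/2$, then, $y$ vanishes at a finite radius, and there is only vacuum beyond it.

\section{The energy identity} \label{ap_B}
The second equation in (\ref{eq_sys}) can be written as $\dot Z/Z=D-1-DU_\xi$. Since $\ln D=U-\ln Z$ and $D+q=\beta-q$,
\begin{equation}
\frac{\dot D}{D}=U_\tau+(\beta-q)U_\xi-(D-1).
\end{equation}
Together with $2q=\beta-D$, this is (\ref{eq_qdot}).

Next, $(\beta-q)^2=\beta D+q^2$, so $\mathcal{E}=\ln[Z(\beta-q)^2/\beta]-\gamma\xi$. On differentiation the terms with $U_\xi$ cancel, leaving
\begin{equation}
\dot{\mathcal{E}}=\frac{q}{\beta-q}\left[D-1+\frac{\dot\beta}{\beta}-\gamma(\beta-q)\right]+\frac{DU_\tau}{\beta-q}-\dot\gamma\,\xi .
\end{equation}
The definitions of $\beta$ and $\gamma$ give
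\begin{equation} \label{eq_gam}
\beta^2\gamma=\dot\beta+\beta(\beta-1).
\end{equation}
The bracket is therefore $-(2-\gamma)q$, which proves (\ref{eq_Edot}).

\section{Estimates for one oscillation} \label{ap_C}
Consider the interval $t\leq\tau\leq t+b\delta$, where the constant $b$ is fixed below and $\delta_0$ is then chosen small. On this interval $a_0\geq c\delta^{-2n}$, so $x^2=O(\delta^2)$ and $x<x_c$. The bound $P\leq1/3$ shows that $\xi_+$ is small, and hence $U\asymp a_0\xi_+^\nu$.

By (i) and (ii), $K+U-\gamma\xi\leq\delta^2$. For $\xi>0$ this gives $(\xi/\delta^2)^\nu\leq C(1+\xi/\delta^2)$, and for $\xi<0$ it gives $\gamma|\xi|\leq\delta^2$. Thus
\begin{equation}
\xi=O(\delta^2),\qquad U=O(\delta^2),\qquad q=O(\delta).
\end{equation}
Equation (\ref{eq_Edot}) becomes
\begin{equation} \label{eq_Eapp}
\dot{\mathcal{E}}=-\tfrac49q^2-2a_0\xi_+^\nu+O(\delta^3),
\end{equation}
so $\mathcal{E}$ varies by $O(\delta^3)$.

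Choose any $\tau_*$ in the interval, and write $\mathcal{E}_*=\mathcal{E}(\tau_*)$ and $V_*(\xi)=V(\xi,\tau_*)$. The relative variation of $a_0$ is $O(\delta)$. From the definition of $\mathcal{E}$ and from (\ref{eq_qdot}), uniformly in $\tau$ and $\tau_*$,
\begin{gather}
\tfrac19q^2+V_*(\xi)=\mathcal{E}_*+O(\delta^3), \label{eq_c1}\\
\dot q=-\tfrac92V_*'(\xi)+O(\delta)\left(1+|V_*'(\xi)|\right). \label{eq_c2}
\end{gather}
The potential $V_*$ is convex. Its minimum is at the point $\xi_m>0$ where $a_0(\tau_*)\xi_m^n=2/(3\nu)$, and $\mathcal{E}_*-V_*(\xi_m)\asymp\delta^2$. We split the motion by means of the interval
\begin{equation}
S=\left\{\xi:\ V_*(\xi)\leq\mathcal{E}_*-\delta^{8/3}\right\}.
\end{equation}

In $S$, equation (\ref{eq_c1}) gives $q^2=9(\mathcal{E}_*-V_*)[1+O(\delta^{1/3})]$. The solution therefore crosses $S$ monotonically. At each $\xi$, its speed agrees with that of the frozen oscillator up to a relative error $O(\delta^{1/3})$.

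Outside $S$, equation (\ref{eq_c1}) gives $q=O(\delta^{4/3})$. Convexity gives
\begin{equation}
|V_*'(\xi)|\geq\frac{V_*(\xi)-V_*(\xi_m)}{|\xi-\xi_m|}\geq c .
\end{equation}
By (\ref{eq_c2}), $\dot q\geq c$ to the left of $S$ and $\dot q\leq-c$ to the right. Each stay outside $S$ thus lasts $O(\delta^{4/3})$, contains exactly one zero of $q$, and ends with a return to $S$. The same holds for the frozen oscillator.

At $\tau=t$ the solution is at rest to the left of $S$. It crosses $S$, turns at a positive maximum, crosses $S$ again and reaches its next minimum at $t'$. The frozen period is at most $C\delta$, with $C$ independent of $b$ when $\delta_0$ is small. We can therefore fix $b$ so that $t'$ lies in our interval.

Comparing the two motions inside and outside $S$, we find, for every $\tau_*\in[t,t']$,
\begin{gather}
t'-t=T(\tau_*)+O(\delta^{4/3}), \label{eq_c3}\\
\int_t^{t'}q^2\,\mathrm{d}\tau=I(\tau_*)+O(\delta^{10/3}),\qquad
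\int_t^{t'}a_0\xi_+^\nu\,\mathrm{d}\tau=W(\tau_*)+O(\delta^{10/3}). \label{eq_c4}
\end{gather}
Here $W=\frac23\int_{V<\mathcal{E}}a_0\xi_+^\nu(\mathcal{E}-V)^{-1/2}\mathrm{d}\xi$ is the corresponding integral over one frozen period. Equation (\ref{eq_c3}) is statement (a).

Differentiating the integral in (\ref{eq_IT}) along the solution gives $\dot I=\frac92T\dot{\mathcal{E}}+9W$. This is $O(\delta^3)$, while $I\asymp\delta^3$, so $\ln(x^2I)$ varies by $O(\delta)$. Using (\ref{eq_Eapp}), (\ref{eq_c3}) and (\ref{eq_c4}), we obtain
\begin{align}
I(t')-I(t)&=\tfrac92(t'-t)\left[-\tfrac49I(t)-2W(t)\right]+9W(t)(t'-t)+O(\delta^{13/3})\notag\\
&=-2I(t)(t'-t)+O(\delta^{13/3}).
\end{align}
Hence $\ln I$ changes by $-2(t'-t)+O(\delta^{4/3})$, which proves (b).

Finally, take $\tau_*=t'$ and suppose that $\xi(t')>0$. Since $\xi(t')<\xi_m$, we have $U\leq\frac{2}{3\nu}\xi\,[1+O(\delta)]<\gamma\xi$ at $t'$, where also $K=0$. So $\mathcal{E}(t')<0$. Because $\mathcal{E}(t)\geq0$ and $\mathcal{E}$ varies by $O(\delta^3)$, both values are $O(\delta^3)$. Then $a_0^{-1/n}\asymp\delta^2$ and $h(t')=O(\delta)$, which proves (c).

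\section{The outer shells} \label{ap_D}
If a shell is not the outermost one, it is followed by a local minimum of $\xi$ with $\xi\leq0$. At that point $q=0$ and $\dot q\geq0$. Equations (\ref{eq_qdot}) and (\ref{eq_gam}) give $2\dot q=\beta^2\gamma$ there, so $x\leq\sqrt3$. With at most one exception, the shells that begin at $x\geq x_c$ thus lie in $[x_c,\sqrt3]$.

On this interval $a\asymp1$ and $\gamma\geq0$. The function $H$ is increasing and unbounded, so $P\leq1/3$ bounds $\xi$ from above, independently of $z$. Since $n>1$, inside a shell we have $|U_\xi|+|U_\tau|\leq C\xi$. Equations (\ref{eq_qdot}) and (\ref{eq_gam}) then give
\begin{equation} \label{eq_sturm}
\dot q\geq-C(\xi+|q|).
\end{equation}

Let a shell have length $\Delta$ in $\tau$. Let $Q>0$ be the largest value of $-q$ between the maximum of $\xi$ and the outer edge. Then $\xi\leq Q\Delta$ in the shell. Take a point where $q=-Q$, and integrate (\ref{eq_sturm}) to it from the last preceding zero of $q$. This gives $Q\leq C\Delta(Q\Delta+Q)$, so $\Delta\geq c$. The number of shells in $[x_c,\sqrt3]$ is therefore bounded independently of $z$.

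\end{document}
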